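# The quantum erasure MAC beyond symmetry: exact cost regions and undecidability of the general capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yao and Jafar found the capacity of summation over a symmetric quantum erasure multiple access channel and left the asymmetric problem open. We extend their theorem from equal downloads to the entire cost region. We also find the region for arbitrary data replication and any $\beta$ erasures, once the receiver's entanglement rate is at least $(\beta+1)/2$. Finally, we show that the unrestricted problem has no effective exact solution: it is undecidable whether an instance with $S$ servers has capacity $1/S$. The capacity can also depend on the characteristic of the data field. The main step extracts a linear code from an arbitrary entangled code by means of the polynomial Freiman–Ruzsa theorem.

## 1. Model and results

We use the $\Sigma$-QEMAC model of [1]. There are $S$ servers and $K$ data streams $w_k\in\mathbb F_d^L$. Stream $k$ is known to the servers in $W_k\subseteq[S]$. The servers and the receiver share an arbitrary finite-dimensional state, independent of the data. The receiver's part $Q_0$ has dimension $\delta_0$.

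Server $s$ applies a channel depending on the streams it knows and sends the output $Q_s$, of dimension $\delta_s$. For every set $E$ in a given family $\mathcal E$, the receiver must recover $\sum_k w_k$ with certainty when the messages from $E$ are erased. We call the sets $[S]\setminus E$ *decoding sets*.

The costs are $\Delta_s=L^{-1}\log_d\delta_s$, and $\mathfrak D^*$ is the closure of the set of achievable $\Delta=(\Delta_0,\dots,\Delta_S)$. Write $\Delta(J)=\sum_{s\in J}\Delta_s$, and similarly for other vectors. The capacity $C(\Delta_0)$ is the maximum of $1/\Delta([S])$ over $\mathfrak D^*$ with $\Delta_0$ fixed.

Only the additive group of the data matters, and parallel repetition preserves costs. So we may let $L\to\infty$ and work over any finite field of the same characteristic $p$.

### Previous results

In the *threshold instance* $(S,\alpha,\beta)$, with $\alpha>\beta$, every $\alpha$-set of servers has its own stream and any $\beta$ servers may be erased. Put
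$$\gamma=S-\alpha,\qquad r=\alpha-\beta,\qquad n=S-2\min(\beta,\gamma)\ \ge r .$$
The main theorem of [1] says that equal downloads $\Delta_1=\dots=\Delta_S=x$ are feasible exactly when
$$\min\{2rx,\ \Delta_0+nx\}\ge1\quad(\gamma\ge\beta),\qquad \min\{2rx,\ r(x+\Delta_0/n)\}\ge1\quad(\gamma<\beta).$$
For general instances, [1] gives an inner bound. It is the convex hull of the upward closures of the two regions defined, over all $k$ and $E$, by
$$\min\{\Delta_0+\Delta([S]),\,2\Delta(W_k)\}-2\Delta(E)\ge1\qquad\text{and}\qquad \Delta(W_k)-\Delta(E)\ge1. \tag{1}$$

Without erasures, the capacity for arbitrary replication is given by a linear program that does not depend on the field [2]. Related exact results cover a single classical message with equal node sizes [3], a quantum message with unequal node sizes [4], and classical linear codes with arbitrary replication and equal downloads [5]. To my knowledge, [1] remains the best result on the $\Sigma$-QEMAC with erasures.

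### New results

**Theorem 1 (the full threshold region).** In the threshold instance, order the servers so that $\Delta_1\le\dots\le\Delta_S$.

(a) If $\gamma\ge\beta$, then $\Delta\in\mathfrak D^*$ if and only if
$$\min\{2\Delta([r]),\ \Delta_0+\Delta([n])\}\ge1 .$$

(b) If $\gamma<\beta$, then $\Delta\in\mathfrak D^*$ if and only if
$$\max_{\tau\ge0}\ \min\Big\{r\tau-\sum_{s=1}^n(\tau-2\Delta_s)^+,\ \ \Delta_0+r\tau-\sum_{s=1}^n(\tau-\Delta_s)^+\Big\}\ge1 .$$

Equal downloads give the main theorem of [1].

The region can be strictly larger than the inner bound of [1]. For $(S,\alpha,\beta)=(7,4,1)$, consider $\Delta=\frac16(0,1,1,1,1,2,2,2)$. It lies in $\mathfrak D^*$. It is the unique point at which the following valid inequalities are all tight: $\Delta_0\ge0$; $2\Delta(J)\ge1$ for the 3-subsets $J\subset[4]$; and $\Delta_0+\Delta([4])+\Delta_j\ge1$ for $j=5,6,7$. So it could lie in the inner bound only by satisfying one of the two systems in (1). Their worst-case left sides are $2/3$ and $1/3$.

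**Theorem 2 (arbitrary replication).** Let the sets $W_k$ be arbitrary. Let $\mathcal E$ be the family of independent sets of a rank-$\beta$ matroid representable over a finite field of characteristic $p$; for example, all sets of size at most $\beta$. If $\Delta_0\ge(\beta+1)/2$, then
$$\Delta\in\mathfrak D^*\iff 2\Delta(W_k\setminus E)\ge1\quad\text{for all }k\text{ and all }E\in\mathcal E .$$
For every $\beta$, the constant $(\beta+1)/2$ is best possible.

**Theorem 3 (the general problem).**

(a) Fix $d$. No algorithm decides, given an instance, whether $C(0)=1/S$. This holds even when every decoding set has three servers.

(b) There is an instance with $49$ servers and $9$ streams for which $C(0)=1/49$ if $d$ is odd and $C(0)<1/49$ if $d$ is even.

In particular, the general capacity is not the value of any linear or semidefinite program with rational coefficients computable from the instance, whatever its size.

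Undecidability was known for exact solvability of classical network coding [6], for almost multilinear matroids [7], and for the closed classical entropy cone [8]. These results do not cover entangled codes, and classical entropy inequalities can fail for quantum states [9]. I take from Kühne and Yashfe [7] the idea of encoding a word problem in a Dowling-type configuration. The new part is the converse against all quantum codes in Section 6.4.

## 2. Two entropy bounds

Logarithms are to base $d$. We use strong subadditivity, the bound $|H(A|B)|\le\log\dim A$, and weak monotonicity $H(A|B)+H(A|B')\ge0$. All three remain true conditioned on a classical variable. We also use no-signalling: the state of a set of systems does not depend on channels applied elsewhere. The arguments of this section follow [1].

Let the data be uniform and let $M$ be their sum. Suppose that $J$ and $U$ are disjoint, that $J\cup U$ is a decoding set, and that some stream is unknown to every server in $U$. Then $Q_UQ_0$ is independent of $M$, so
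$$L=I(M;Q_J|Q_UQ_0)\le L\Delta(J)-H(Q_J|Q_UQ_0M). \tag{2}$$
In particular, $2\Delta(J)\ge1$.

For any disjoint $J,U,U'$, weak monotonicity applied to $Q_JQ_0$ gives
$$H(Q_J|Q_UQ_0M)+H(Q_J|Q_{U'}Q_0M)\ge-2L\Delta_0. \tag{3}$$

## 3. A coding lemma

Let $\mathbb F=\mathbb F_q$ with $q$ a large power of $p$, and count in $q$-dimensional qudits. Given integers $c_s,e_s\ge0$, put
$$\mathcal X_s=\mathbb F^{c_s}\oplus\mathbb F^{2e_s},\qquad m_s=c_s+2e_s,\qquad \mathcal X_J=\bigoplus_{s\in J}\mathcal X_s,\qquad \mathcal X=\mathcal X_{[S]} .$$
Give $\bigoplus_s\mathbb F^{2e_s}$ the standard symplectic form. The next lemma is a form of entanglement-assisted stabilizer coding [1, 10].

**Lemma 4.** Let $\mathcal N\subseteq\bigoplus_s\mathbb F^{2e_s}$ be isotropic. There is a protocol in which server $s$ holds $x_s\in\mathcal X_s$ and sends $c_s+e_s$ qudits, and the receiver initially holds $e([S])-\dim\mathcal N$ qudits. When $E$ is erased, the receiver learns $x$ modulo $\mathcal N+\mathcal X_E$.

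*Proof.* Let $\Pi$ project onto a stabilizer code with stabilizer $\mathcal N$ on $e([S])$ qudits. Give $e_s$ of these qudits to server $s$, and let the receiver purify $\Pi/\operatorname{tr}\Pi$. Server $s$ sends $c_s$ symbols classically and encodes the other $2e_s$ by a Pauli operator.

Since $\Pi$ is a linear combination of the Pauli operators indexed by $\mathcal N$, every other Pauli operator has expectation zero. So distinct cosets of $\mathcal N$ give orthogonal states. The receiver replaces erased qudits by maximally mixed ones. This has the same effect as adding a uniform element of $\mathcal X_E$ to $x$. ∎

**Lemma 5.** Put $U_k=[S]\setminus W_k$, and let $0\le\nu\le e([S])$ be even. With downloads of $c_s+e_s$ qudits and $e([S])-\nu$ receiver qudits, one can compute
$$R=m([S])-\max_{E}m(E)-\max_k\max\{m(U_k),\ c(U_k)+\nu\}$$
sums over $\mathbb F$, whenever $R>0$.

*Proof.* Take mutually orthogonal generalized Reed–Solomon codes $C_1,C_2$ of length $e([S])$ and dimension $\nu/2$. They exist because the dual of such a code is another one, and these codes have subcodes of the same kind in every smaller dimension.

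The space $\mathcal N=C_1\times C_2$ is isotropic. Its projection on $\mathcal X_{U}$ has dimension $\min\{\nu,2e(U)\}$. Hence
$$\nu+\operatorname{codim}(\mathcal N+\mathcal X_{W_k})=\max\{m(U_k),\ c(U_k)+\nu\}.$$

A vector space over $\mathbb F_q$ is not a union of fewer than $q$ proper subspaces. Adding one vector at a time, we can therefore extend $\mathcal N$ to a space $\mathcal N'$ with $\mathcal N'+\mathcal X_{W_k}=\mathcal X$ for all $k$, whose dimension is the maximum over $k$ of the displayed quantity. In the same way we find an $R$-dimensional space $Y$ with $Y\cap(\mathcal N'+\mathcal X_E)=0$ for all $E$.

Identify the data space with $Y$. Choose linear maps $v_k:Y\to\mathcal X_{W_k}$ with $v_kw\equiv w\pmod{\mathcal N'}$. Each server can compute its part of $x=\sum_kv_kw_k$, and Lemma 4 then determines $\sum_kw_k$. ∎

## 4. Proof of Theorem 1

Both expressions in (b) are nonincreasing for $\tau\ge2\Delta_n$, so we may restrict to $\tau\le 2\Delta_n$. In particular, both criteria are continuous and homogeneous in $\Delta$.

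### Converse

Split $\{n+1,\dots,S\}$ into two sets $U,U'$ of size $\min(\beta,\gamma)$.

(a) Inequality (2), with $J=[r]$ and any $\gamma$ other servers, gives $2\Delta([r])\ge1$. Next apply (2) to $([n],U)$ and to $([n],U')$, add, and use (3). This gives $\Delta_0+\Delta([n])\ge1$.

(b) For $J\subseteq[n]$ define
$$\varphi(J)=-\frac{H(Q_J|Q_UQ_0M)+H(Q_J|Q_{U'}Q_0M)}{2L},\qquad \psi(J)=\max_{I\subseteq J}\varphi(I).$$
The function $\varphi$ is supermodular and vanishes at $\emptyset$. It is at most $\Delta_0$ by (3), and adding $s$ to a set increases it by at most $\Delta_s$. The function $\psi$ is monotone and inherits all these properties. For supermodularity, take the union and intersection of two maximizers.

Consider the greedy vector $e_s=\psi([s])-\psi([s-1])$ for $s\le n$. Then $0\le e_s\le\Delta_s$ and $e([n])\le\Delta_0$. By supermodularity,
$$e(J)\ge\sum_{s\in J}\big(\psi(J\cap[s])-\psi(J\cap[s-1])\big)=\psi(J)\ge\varphi(J).$$
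Put $y_s=\Delta_s+e_s$. Averaging (2) over $U$ and $U'$ gives $y(J)\ge1$ for every $r$-set $J\subseteq[n]$.

Let $\tau$ be the $r$-th smallest $y_s$. Then $r\tau-\sum_{s=1}^n(\tau-y_s)^+$ is the sum of the $r$ smallest $y_s$, so it is at least $1$. The criterion follows from $y_s\le2\Delta_s$ and $(\tau-\Delta_s)^+\le(\tau-y_s)^++e_s$.

### Achievability

By continuity and scaling, we may treat the $\Delta_s$ and $\tau$ as even integers counting qudits. We must compute as many sums as the left side of the criterion.

(a) Take $c_s=0$ and $e_s=\min(\Delta_s,\Delta_r)$. We use the spare qudits to deliver part of the receiver's entanglement.

For each integer $\theta>\Delta_r$, let $t_\theta$ be the number of servers with $\Delta_s\ge\theta$. If $t_\theta>2\beta$, put a quantum MDS code $[[t_\theta,t_\theta-2\beta,\beta+1]]_q$ on their $\theta$-th qudits. Such codes exist for large $q$ [11]; compare [4]. Despite any $\beta$ erasures, these codes deliver
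$$\sum_{\theta>\Delta_r}(t_\theta-2\beta)^+=\sum_{r<s\le n}(\Delta_s-\Delta_r)$$
qudits. So the receiver effectively holds $\Delta_0'=\Delta_0+\sum_{r<s\le n}(\Delta_s-\Delta_r)$ qudits.

We have $e([S])=\Delta([r])+(\beta+\gamma)\Delta_r$. Lemma 5 with $\nu=(e([S])-\Delta_0')^+$ gives
$$R=2e([S])-2\beta\Delta_r-\max\{2\gamma\Delta_r,\ e([S])-\Delta_0'\}=\min\{2\Delta([r]),\ \Delta_0+\Delta([n])\}.$$

(b) Lower $\Delta_s$ to $\Delta_n$ for $s>n$. Take
$$m_s=\min(\tau,2\Delta_s),\qquad e_s=(m_s-\Delta_s)^+,\qquad c_s=m_s-2e_s=\min\{\tau,(2\Delta_s-\tau)^+\}.$$
Then $c_s+e_s\le\Delta_s$ and $c_s\le c_n=\tau-2e_n$. Also $e([S])=e([n])+2\gamma e_n$. With $\nu=(e([S])-\Delta_0)^+$ we get
$$m(E)\le\beta\tau,\qquad \max\{m(U_k),\,c(U_k)+\nu\}\le\gamma\tau+(e([n])-\Delta_0)^+ .$$
Lemma 5 gives
$$R\ge r\tau-\sum_{s=1}^n(\tau-2\Delta_s)^+-(e([n])-\Delta_0)^+ .$$
Since $(\tau-2\Delta_s)^++e_s=(\tau-\Delta_s)^+$, this is the minimum in (b). ∎

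## 5. Proof of Theorem 2

Necessity follows from (2) with $J=W_k\setminus E$ and $U=U_k\setminus E$.

For sufficiency, note that capping each download at $1/2$ preserves the inequalities. We may thus assume that $e_s=L\Delta_s\le L/2$ are integers. Take $c_s=0$. Let vectors $a_s\in\mathbb F^\beta$ represent the matroid, put $S_\theta=\{s:2e_s\ge\theta\}$, and define
$$\mathcal C=\Big\{x\in\mathcal X:\ \sum_{s\in S_\theta}x_{s,\theta}\,a_s=0\ \text{ for }\theta=1,\dots,L\Big\}.$$
Then $\operatorname{codim}\mathcal C\le\beta L$, and $\mathcal C\cap\mathcal X_E=0$ for every $E\in\mathcal E$.

The sets $W_k\cap S_\theta$ are nested. So one independent set $E_k\subseteq W_k$ contains a basis of each of them, and
$$\dim(\mathcal C\cap\mathcal X_{W_k})=\sum_\theta\big(|W_k\cap S_\theta|-\operatorname{rk}(W_k\cap S_\theta)\big)=2e(W_k\setminus E_k)\ge L .$$
As in Lemma 5, choose $\mathcal N'\subseteq\mathcal C$ of codimension $L$ in $\mathcal C$ with $\mathcal N'+(\mathcal C\cap\mathcal X_{W_k})=\mathcal C$ for all $k$. Identify the data space with $\mathcal C/\mathcal N'$. Lift each $w_k$ linearly to $\mathcal C\cap\mathcal X_{W_k}$, and let $x$ be the sum of the lifts.

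Like every space with an alternating form, $\mathcal N'$ has an isotropic subspace $\mathcal N$ of at least half its dimension. Thus $\dim\mathcal N\ge e([S])-(\beta+1)L/2$, and Lemma 4 needs at most $(\beta+1)L/2$ receiver qudits. Since $x\in\mathcal C$ and $\mathcal C\cap(\mathcal N+\mathcal X_E)=\mathcal N$, the receiver learns $x$ modulo $\mathcal N$, and hence the sum.

For optimality of the constant, take $S=\alpha=\beta+1$ and all downloads equal to $1/2$. The inequalities of Theorem 2 hold, and Theorem 1 requires $\Delta_0\ge(\beta+1)/2$. ∎

## 6. Proof of Theorem 3

The notation of this section is independent of Sections 3–5.

### 6.1 The instance

A *triangular presentation* $\mathcal P=(\mathcal A,\mathcal T,z)$ consists of:

- a finite set $\mathcal A$ with an involution $g\mapsto\bar g$ and distinct symbols $1=\bar1$ and $z$;
- a set $\mathcal T\subseteq\mathcal A^3$ that is closed under cyclic shifts and contains every $(g,\bar g,1)$.

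It presents the group $\Gamma_{\mathcal P}$ generated by $\mathcal A$ in which $1$ is the identity and $g_1g_2g_3=1$ for all $(g_1,g_2,g_3)\in\mathcal T$.

Given a sequence of sizes $L\to\infty$, let $\mathcal R$ be the ring of sequences of $L\times L$ matrices over $\mathbb F_p$, modulo sequences of rank $o(L)$. An element of $\mathcal R$ is invertible exactly when it has rank $L-o(L)$. In particular, every factor of an invertible product is invertible.

Call $\mathcal P$ *realizable* if, for some sequence of sizes, there is a homomorphism $\phi:\Gamma_{\mathcal P}\to\mathcal R^\times$ with $\phi(z)-1$ invertible.

We build an instance from $\mathcal P$. Indices $i$ lie in $\mathbb Z_3$.

**Streams.** There are streams $k_1,k_2,k_3$, and a stream $(g,i)$ for each $g\in\mathcal A$ and each $i$.

**Server types.** Type $\ell_i$ knows exactly $k_i$ and all streams $(g,i)$ and $(g,i-1)$. For each $t=(g_1,g_2,g_3)\in\mathcal T$, type $t$ knows every stream except $(g_1,1),(g_2,2),(g_3,3)$.

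**Servers.** Let $N$ be the least even integer greater than $|\mathcal T|$; note that $N\ge6$. There are layers $1,\dots,N$ and one spare layer. Each layer has one server of each type.

**Decoding sets.** Put $t_1=(1,1,1)$ and $t_z=(z,\bar z,1)$. The *good triples* of types are
$$\{\ell_1,\ell_2,\ell_3\},\qquad \{\ell_i,\ell_{i+1},t\}\ \ (t\in\mathcal T),\qquad \{\ell_3,t_1,t_z\}.$$
The decoding sets are all sets of three servers, from any layers, whose types form a good triple. Every stream is known to some member of each good triple, so the instance is feasible.

Call a pair $(e,k)$ of a type and a stream *critical* if $e$ is the only member of some good triple that knows $k$. We call the other two members its *partners*. The following pairs are critical.

- $(\ell_i,k)$ for every stream $k$ known to $\ell_i$. For $k=k_i$ use the first triple. For $k=(g,i')$ use the partners $\ell_{i'+2}$ and any $t$ whose $i'$-th entry is $g$.
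- $(t,k_i)$ for all $t$ and $i$, with partners $\ell_{i+1},\ell_{i+2}$.
- $(t_1,(z,1))$, with partners $\ell_3,t_z$.

Apply (2) to a server twice, with its partners taken from two different layers, and then use (3). This gives $\Delta_s+\Delta_0\ge1$ for every $s$. Hence $C(0)\le1/S$, with equality exactly when $(0,1,\dots,1)\in\mathfrak D^*$.

**Proposition 6.** $C(0)=1/S$ if and only if $\mathcal P$ is realizable.

### 6.2 A realization gives codes

Choose matrix representatives of the $\phi(g)$. Let $\varepsilon_1,\varepsilon_2,\varepsilon_3$ be the three $3L\times L$ block columns of the identity. Set
$$v_{k_i}=\varepsilon_i,\quad v_{(g,i)}=\varepsilon_{i+1}-\varepsilon_i\phi(g),\quad u_{\ell_i}=\varepsilon_i^{\mathsf T},\quad u_{(g_1,g_2,g_3)}=\big(I,\ \phi(g_1),\ \phi(g_1)\phi(g_2)\big).$$
If $e$ does not know $k$, then $u_ev_k$ has rank $o(L)$. For each good triple $B$, the block rows $u_e$ with $e\in B$ form a matrix of rank $3L-o(L)$. For the last good triple this uses the invertibility of $\phi(z)-1$.

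Over a large extension field, choose scalars $\lambda_i$ such that $\lambda=(\lambda_1I,\lambda_2I,\lambda_3I)$ makes every $\lambda v_k$ invertible. It suffices that $\lambda_i\neq0$ and that no $\lambda_{i+1}/\lambda_i$ is an eigenvalue of any $\phi(g)$. Replace $v_k$ by $v_k(\lambda v_k)^{-1}$, so that $\lambda v_k=I$. For each good triple $B$, choose matrices $T_{B,e}$ such that $\lambda-\sum_{e\in B}T_{B,e}u_e$ has rank $o(L)$.

Restrict every stream to the common kernel of all the matrices $(\lambda-\sum_{e\in B}T_{B,e}u_e)v_k$ and all the matrices $u_ev_k$ with $k$ unknown to $e$. This kernel has dimension $L-o(L)$. A server of type $e$ can now compute $y_e=u_e\sum_kv_kw_k$, and it sends these $L$ symbols classically. Then $\sum_{e\in B}T_{B,e}y_e=\sum_kw_k$. Hence $(0,1,\dots,1)\in\mathfrak D^*$.

### 6.3 Tools for the converse

Inverses of positive operators are taken on their supports.

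**(T1) Monotonicity** [12]. If $\Phi$ is a channel, $\sigma\ge0$, and the range of $Y$ lies in the support of $\sigma$, then
$$\operatorname{tr}[\Phi(Y)^\dagger\Phi(\sigma)^{-1}\Phi(Y)]\le\operatorname{tr}[Y^\dagger\sigma^{-1}Y].$$

**(T2) Monogamy.** Let $\theta$ be a state on $ARR'$, and let $\Pi_{AR'}$ project onto the support of $\theta_{AR'}$. Then
$$\operatorname{tr}[\theta_{AR}^2(I\otimes\theta_R^{-1})]\le\operatorname{tr}[\Pi_{AR'}(I\otimes\theta_{R'})].$$

This is a case of Rényi entropy duality [13]. To prove it, take a purification $\psi$ on $ARC$, where $C$ includes $R'$. Schmidt decompositions give $\theta_{AR}\psi=\theta_C\psi$ and $\theta_R^{-1}\psi=\theta_{AC}^{-1}\psi$. So the left side equals $\langle\psi|\theta_C\theta_{AC}^{-1}|\psi\rangle=\operatorname{tr}[\Pi_{AC}\theta_C]$. Finally, $\Pi_{AC}\le\Pi_{AR'}\otimes I$.

**(T3) Overlap bound.** If the supports of $A,B\ge0$ contain the support of a state $\omega$, then
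$$\log\operatorname{tr}(AB)\ge H(\omega)+\operatorname{tr}(\omega\log A)+\operatorname{tr}(\omega\log B).$$
For invertible $A,B$, this is the Golden–Thompson inequality followed by the Gibbs variational principle. The general case follows by a limit.

**(T4) Additive structure.** Suppose $\Lambda\subseteq\mathbb F_p^m$ has at least $|\Lambda|^3/\kappa$ solutions of $x_1-x_2=x_3-x_4$. Then some coset of a subspace $V$ with $|V|\le|\Lambda|$ contains at least $(2\kappa)^{-O_p(1)}|\Lambda|$ elements of $\Lambda$.

Indeed, the Balog–Szemerédi–Gowers theorem [14] gives a subset $\Lambda'$ of relative size at least $(2\kappa)^{-O(1)}$ with $|\Lambda'+\Lambda'|\le(2\kappa)^{O(1)}|\Lambda'|$. The polynomial Freiman–Ruzsa theorem [15, Theorem 1.1] covers $\Lambda'$ by $(2\kappa)^{O_p(1)}$ cosets of a subspace of size at most $|\Lambda'|$.

### 6.4 Quantum codes give a realization

Suppose $(0,1,\dots,1)\in\mathfrak D^*$. Take a sequence of codes over $\mathbb F_p$ with $L\to\infty$, $\log\delta_0=o(L)$ and $\log\delta_s\le L+o(L)$. Logarithms are now to base $p$.

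Put $D=p^{3L}$, and write $x\lesssim y$ for $x\le p^{o(L)}y$. The instance is fixed, and all estimates are uniform in the data, characters and subspaces involved. Let $G=(\mathbb F_p^L)^K$. Write its character group additively, and put $\hat Y(\chi)=\mathbb E_b\,\overline{\chi(b)}\,Y(b)$.

We run different layers on different data. Choose $\xi\in G$ uniformly, and let $M=\sum_k\xi_k$. Given fixed shifts $a^j\in G$, the servers of layer $j$ encode as if the data were $\xi+a^j$. The code still gives the following guarantee.

> **Hybrid rule.** Let $(e,k)$ be critical. Suppose a server of type $e$ encodes $w$, two partners encode $w'$, and $w,w'$ agree on all streams other than $k$ that $e$ knows. Then these three messages and $Q_0$ are in the same state as in an honest run on $w'$ with its $k$-th entry replaced by $w_k$.

This holds by no-signalling, because each of the three servers sees the same input in both runs.

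Index the non-spare layers cyclically. Choose types $e_1,\dots,e_N\notin\{\ell_1,\ell_2\}$ so that every such type occurs. Let $X_j$ consist of the messages of types $\ell_1,\ell_2,e_j$ in layer $j$. These form a decoding set, and $\dim X_j\lesssim D$. Since $\xi$ is uniform, the state $\rho_j$ of $X_j$ does not depend on the shifts. The state of $X_jX_{j+1}$ depends only on $b=a^j-a^{j+1}$; call it $\tau_j(b)$.

#### Step 1. Upper bounds on Fourier weights

Fix $j$, and let $A=X_jQ_0$. Let $R$ consist of the *unencoded* systems of layer $j+1$ and a classical copy of $\xi$. Define $R'$ in the same way from layer $j-1$. Let $\theta(b)$ be the state of $ARR'$ when $a^j=b$. Its marginals $\theta_R$ and $\theta_{R'}$ do not depend on $b$.

Call $a\in G$ *$j$-visible* if there is a critical pair $(e,k)$ with $e\in\{\ell_1,\ell_2,e_j\}$ such that $a_k\ne0$ and $a$ vanishes on all other streams known to $e$.

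For such $a$, the states $\theta_{AR}(b)$ and $\theta_{AR}(b+a)$ have orthogonal supports. Indeed, the holder of $AR$ can encode $\xi+b$ at the two partners in $R$, decode, and subtract $M$. By the hybrid rule, the result is certainly $\sum_{k'}b_{k'}$ in the first case and $a_k+\sum_{k'}b_{k'}$ in the second. The same holds for $AR'$.

Let $G_0$ be the subspace supported on the streams $k_1,k_2,k_3$, so $|G_0|=D$. Every nonzero $a\in G_0$ is $j$-visible. If $a_{k_i}\ne0$ for $i=1$ or $2$, use $(\ell_i,k_i)$. Otherwise use $(e_j,k_3)$.

Put $\sigma=I_A\otimes\theta_R$ and define
$$F_j(\chi)=D\operatorname{tr}\big[\hat\theta_{AR}(\chi)^\dagger\sigma^{-1}\hat\theta_{AR}(\chi)\big]\ge0,$$
$$\mu_j(a)=\sum_\chi F_j(\chi)\chi(a)=D\,\mathbb E_b\operatorname{tr}\big[\theta_{AR}(b)\,\sigma^{-1}\,\theta_{AR}(b+a)\big].$$
By orthogonality and cyclicity of the trace, $\mu_j(a)=0$ for every $j$-visible $a$.

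Within each coset of $G_0$, the support projectors of the states $\theta_{AR'}(b)$ are mutually orthogonal. Their average over $b$ is therefore at most $I/D$. By (T2),
$$\sum_\chi F_j(\chi)=\mu_j(0)\le\dim A\lesssim D. \tag{4}$$

Let $Z\subseteq G$ be a subspace whose nonzero elements are all $j$-visible. As in Delsarte's clique–coclique bound, for every $\chi_0$,
$$\sum_{\chi\in\chi_0+Z^\perp}F_j(\chi)=\mathbb E_{a\in Z}\,\overline{\chi_0(a)}\,\mu_j(a)=\frac{\mu_j(0)}{|Z|}\lesssim\frac D{|Z|}. \tag{5}$$
Taking $Z=G_0$ shows that $F_j(\chi)\lesssim1$ for all $\chi$.

Apply (T1) at $\chi=0$ to the partial trace onto $X_j$. This gives $(D/\delta_0)\operatorname{tr}\rho_j^2\le F_j(0)$, so
$$\operatorname{tr}\rho_j^2\lesssim1/D,\qquad H(X_j)\ge3L-o(L). \tag{6}$$
Let $P_j$ be the spectral projector of $\rho_j$ for the interval $(0,\,L\operatorname{tr}\rho_j^2]$. By Markov's inequality, $\operatorname{tr}P_j\rho_j\ge1-1/L$. Also $\rho_j^{-1}\ge p^{-o(L)}D\,P_j$. Define
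$$B_j(b)=(P_j\otimes P_{j+1})\,\tau_j(b)\,(P_j\otimes P_{j+1}),\qquad f_j(\chi)=D^2\|\hat B_j(\chi)\|_2^2,$$
where $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

Consider the channel on $AR$ that encodes $\xi$ in layer $j+1$ and keeps only $X_jX_{j+1}$. It maps $\theta_{AR}(b)$ to $\tau_j(b)$, and $\sigma$ to $\delta_0I\otimes\rho_{j+1}$. By (T1),
$$F_j(\chi)\ge\frac D{\delta_0}\operatorname{tr}\big[\hat\tau_j(\chi)^\dagger(I\otimes\rho_{j+1}^{-1})\hat\tau_j(\chi)\big]\gtrsim f_j(\chi).$$
Together with (4), this proves
$$f_j(\chi)\lesssim F_j(\chi)\lesssim1,\qquad \sum_\chi f_j(\chi)\lesssim D. \tag{7}$$

#### Step 2. The layers are highly correlated

We show that, for all shifts,
$$H(X_jX_{j+1})\le3L+o(L),\qquad H(X_1\cdots X_N)\ge3L-o(L). \tag{8}$$
Write $h(Y|Y')=H(Y|Y'M)$ and $h(Y)=H(Y|M)$.

(i) Let $(e,k)$ be critical. Let $s$ be the server of type $e$ in layer $j$, and let $U$ be its partners in layer $j'$, where $j'=j$ is allowed. Suppose $a^j-a^{j'}$ vanishes on all streams other than $k$ that $e$ knows. Then $h(Q_s|Q_U)\le o(L)$.

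Indeed, by the hybrid rule these messages come from an honest run on uniform data whose sum is $M$ plus a constant. So (2) applies. Removing $Q_0$ from the conditioning costs at most $2\log\delta_0$.

(ii) If $Q_s$ is a non-spare message and $Y$ is any set of other non-spare messages, then $h(Q_s|Y)\ge-o(L)$.

To see this, give the spare layer the same shift as $s$, which does not affect the other layers. Take partners $U$ from it. Weak monotonicity and (i) give $h(Q_s|Y)\ge-h(Q_s|Q_U)\ge-o(L)$.

Thus $h$ is monotone up to $o(L)$ on non-spare messages. With strong subadditivity, this makes the relation "$h(Y\cup Y')\le h(Y)+o(L)$" transitive and closed under unions in $Y'$. We express this relation by saying that $Y$ *determines* $Y'$.

Let $Y_j$ consist of the messages of types $\ell_1,\ell_2$ in layer $j$. By (i) with $k=k_3$, the set $Y_j$ determines all of layer $j$.

Suppose $a^j$ and $a^{j'}$ differ in at most one stream. Every stream known to $\ell_i$ is critical for it, so (i) applies to both messages of $Y_j$ with partners in layer $j'$. Hence $Y_{j'}$ determines $Y_j$. The same conclusion holds for arbitrary shifts, by induction on the number of differing streams. For the inductive step, give a third layer an intermediate shift, which does not affect layers $j$ and $j'$, and use transitivity.

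It follows that $h(X_jX_{j+1})\le h(Y_j)+o(L)\le2L+o(L)$. Since $M$ is classical with entropy $L$, the first bound in (8) holds.

For the second bound, $M$ is decodable from $X_1Q_0$. Using this, then (ii), then (6),
$$H(X_1\cdots X_N)\ge H(X_1\cdots X_NM)-o(L)\ge H(X_1M)-o(L)\ge3L-o(L).$$

#### Step 3. A common large spectrum

Fix the shifts, and let $\omega$ be the state of $X_1\cdots X_N$. Put $P=\bigotimes_jP_j$, $\pi=\operatorname{tr}P\omega\ge1-N/L$, and $\omega'=P\omega P/\pi$. By the gentle measurement lemma and Fannes' inequality, (8) also holds for $\omega'$. Moreover,
$$\pi\,\omega'_{X_jX_{j+1}}\le B_j(a^j-a^{j+1}).$$

The pairs $(j,j+1)$ with $j$ odd form a perfect matching of the layers, and so do those with $j$ even. Apply (T3) to $\omega'$ and the two corresponding products of its marginals:
$$\operatorname{tr}\Big[\bigotimes_{j\text{ odd}}B_j(a^j-a^{j+1})\cdot\bigotimes_{j\text{ even}}B_j(a^j-a^{j+1})\Big]\ \ge\ \pi^N p^{\,H(\omega')-\sum_jH(X_jX_{j+1})_{\omega'}}\ \gtrsim\ D^{1-N}.$$

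Expand each $B_j$ in characters and average over independent uniform shifts $a^1,\dots,a^N$. A term survives only if all $N$ characters are equal. By Cauchy–Schwarz, the term for $\chi$ has modulus at most $\prod_j\|\hat B_j(\chi)\|_2$. Hence
$$\sum_\chi\prod_{j=1}^Nf_j(\chi)^{1/2}\gtrsim D. \tag{9}$$

Choose $T=p^{o(L)}\ge1$ such that $f_j\le T$, $\sum_\chi f_j(\chi)\le TD$, and the sum in (9) is at least $D/T$. Put $\eta=(2NT^{N+1})^{-2}$ and
$$\Lambda=\{\chi:\ f_j(\chi)\ge\eta\text{ for all }j\}.$$
For a given $j$, the characters with $f_j(\chi)<\eta$ contribute at most $\sqrt\eta\,T^ND$ to (9). To see this, apply Cauchy–Schwarz to two other factors and bound the rest pointwise.

So $\Lambda$ contributes at least $D/(2T)$, which gives $|\Lambda|\gtrsim D$. Also $|\Lambda|\le TD/\eta\lesssim D$.

#### Step 4. A linear subspace

We have $f_1(\chi)=D^2\,\mathbb E_{b,b'}\,\chi(b-b')\operatorname{tr}[B_1(b)B_1(b')]$. Since $B_1\ge0$, this has the form $\sum_a\nu(a)\chi(a)$ with $\nu\ge0$ and $\sum_a\nu(a)=f_1(0)$.

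Let $E(\Lambda)$ count the solutions of $\chi_1-\chi_2=\chi_3-\chi_4$ in $\Lambda$. Two applications of Cauchy–Schwarz give
$$(\eta|\Lambda|)^2\le\Big|\sum_a\nu(a)\sum_{\chi\in\Lambda}\chi(a)\Big|^2\le f_1(0)\sum_{\chi,\chi'\in\Lambda}f_1(\chi-\chi')\le f_1(0)\,E(\Lambda)^{1/2}\Big(\sum_\chi f_1(\chi)^2\Big)^{1/2}.$$
By (7), $E(\Lambda)\gtrsim D^3$. By (T4), there are a subspace $V$ with $|V|\lesssim D$ and a coset with $|\Lambda\cap(\chi_0+V)|\gtrsim D$. By (7) again,
$$\sum_{\chi\in\chi_0+V}F_j(\chi)\gtrsim D\qquad\text{for every }j.$$

Put $G_1=V^\perp$. If $Z\subseteq G_1$, then $\chi_0+V\subseteq\chi_0+Z^\perp$. Comparing with (5), we conclude:

> $(\ast)$ We have $\dim G/G_1\le3L+o(L)$. For each $j$, every subspace of $G_1$ whose nonzero elements are all $j$-visible has dimension $o(L)$.

#### Step 5. The realization

Let $v_k:\mathbb F_p^L\to G/G_1$ be induced by the inclusion of stream $k$. For a critical pair $(e,k)$, let $V_e$ be the sum of the images of the maps $v_{k'}$ with $k'$ unknown to $e$.

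Each $c\in v_k^{-1}(V_e)$ is the $k$-th coordinate of a vector of $G_1$ that vanishes on the other streams known to $e$. Lift a basis of $v_k^{-1}(V_e)$ in this way. The lifts span a subspace whose nonzero elements are $j$-visible, for any $j$ with $e\in\{\ell_1,\ell_2,e_j\}$. By $(\ast)$, $\dim v_k^{-1}(V_e)=o(L)$.

From now on, identities between linear maps hold modulo rank $o(L)$. We have shown that for each critical pair $(e,k)$ there is a linear map $u:G/G_1\to\mathbb F_p^L$ with
$$uv_k=1,\qquad uv_{k'}=0\ \text{ for all }k'\text{ unknown to }e. \tag{10}$$

The three pairs $(\ell_i,k_i)$ show that $(v_{k_1},v_{k_2},v_{k_3})$ has rank $3L-o(L)$. By $(\ast)$, its image has codimension $o(L)$. So every $v_k$ equals $\sum_iv_{k_i}x_i$ for some $x_i\in\mathcal R$.

For $k=(g,i)$, the map (10) of the pair $(\ell_{i+2},k_{i+2})$ shows that $x_{i+2}=0$. The maps of the pairs $(\ell_i,k)$ and $(\ell_{i+1},k)$ show that $x_i$ and $x_{i+1}$ are invertible. Therefore
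$$v_{(g,i)}=\big(v_{k_{i+1}}-v_{k_i}\phi_i(g)\big)\,y_{g,i}\qquad\text{with }\phi_i(g),\,y_{g,i}\in\mathcal R^\times .$$

For $t=(g_1,g_2,g_3)\in\mathcal T$, take the map $u$ of the pair $(t,k_1)$ and put $c_i=uv_{k_i}$. Then $c_1=1$ and $c_{i+1}=c_i\phi_i(g_i)$, so
$$\phi_1(g_1)\phi_2(g_2)\phi_3(g_3)=1. \tag{11}$$
For the map of the pair $(t_1,(z,1))$, the same notation gives $c_2=c_1\phi_1(1)$ and
$$1=c_1\big(\phi_1(1)-\phi_1(z)\big)y_{z,1}.$$
So $\phi_1(1)-\phi_1(z)$ is invertible.

Replace $\phi_i(g)$ by $n_i\phi_i(g)n_{i+1}^{-1}$, where $n_1=1$, $n_2=\phi_1(1)$ and $n_3=\phi_1(1)\phi_2(1)$. This preserves (11) and the invertibility just proved, and it makes every $\phi_i(1)$ equal to $1$.

The cyclic shifts of $(g,\bar g,1)$ now give $\phi_{i+1}(\bar g)=\phi_i(g)^{-1}$. Hence $\phi_{i+2}=\phi_i$, so all three maps coincide. By (11) they define a homomorphism $\phi$ with $\phi(z)-1$ invertible. This proves Proposition 6. ∎

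### 6.5 Completion of the proof

(a) Kharlampovich [16] constructed a finitely presented solvable group $\Gamma$ with undecidable word problem. Given a word $y$ in its generators, we can compute a triangular presentation $\mathcal P_y$ of the free product $\Gamma*\langle x\rangle$ in which $z=yxy^{-1}x^{-1}$. It suffices to add symbols for inverses and for the prefixes of the relators and of this commutator.

If $y=1$ in $\Gamma$, then $\phi(z)=1$ for every homomorphism $\phi$. So $\mathcal P_y$ is not realizable.

Suppose $y\ne1$. Map the free product onto the restricted wreath product $\mathbb Z\wr\Gamma$, sending $x$ to the generator of the copy of $\mathbb Z$ at the identity. The image of $z$ is a nonzero element of $\bigoplus_\Gamma\mathbb Z$, so it has infinite order.

The wreath product is solvable, hence amenable. Take Følner sets of sizes $L\to\infty$. On each, extend left multiplication by $g\in\mathcal A$ to a permutation, and let $\phi(g)$ be its permutation matrix. Every relation holds on all but $o(L)$ points, so it holds in $\mathcal R$.

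For each fixed $m$, only $o(L)$ points lie on cycles of $\phi(z)$ of length at most $m$. So $\phi(z)$ has $o(L)$ cycles, and this number equals $\dim\ker(\phi(z)-1)$. Thus $\mathcal P_y$ is realizable.

By Proposition 6, the instance built from $\mathcal P_y$ has $C(0)=1/S$ exactly when $y\ne1$ in $\Gamma$. This proves (a).

(b) Take $\mathcal A=\{1,z\}$ with $\bar z=z$. Let $\mathcal T$ consist of $(1,1,1)$ and the three cyclic shifts of $(z,z,1)$. The instance has $9$ streams, $7$ types and $7$ layers, so $S=49$.

For odd $p$, the choice $\phi(z)=-1$ is a realization. For $p=2$, every homomorphism satisfies $(\phi(z)-1)^2=0$, so there is no realization. Proposition 6 gives (b). ∎

**Scope.** Theorem 3 uses the zero-error requirement of the model in [1]. It concerns the exact capacity and does not rule out approximation algorithms.
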